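# A direct construction of simple current extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Kanade and Linshaw proved that the powers of a suitable simple current sum to a vertex operator superalgebra, with no semisimplicity assumption. We give a short proof. The Jacobi identity already holds in a triple tensor product of modules, by Cauchy's theorem in one variable. A canonical isomorphism then carries it to the extension. The same argument covers order two, every finite order, infinite order and induced modules.

## 1. Introduction

Let $V$ be a vertex operator algebra. Let $\mathcal C$ be a category of grading-restricted generalized $V$-modules satisfying the hypotheses of Huang, Lepowsky and Zhang [HLZ]. It is a braided tensor category with product $\boxtimes$, unit $V$, braiding $c$ and twist $\theta=e^{2\pi iL(0)}$. We do not assume that it is semisimple or rigid. A *simple current* is a simple module that is invertible under $\boxtimes$.

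**Theorem** ([CKL]). *Let $J$ be a simple current such that $\theta_{J^k}=\pm1$ for all $k\in\mathbb Z$, with the same sign for $k$ and $k+2$. Let $G=\mathbb Z$, or let $G=\mathbb Z/N$, where $N\ge2$ and $J^N\cong V$. Then $c_{J,J}=\varepsilon\,\mathrm{id}$ with $\varepsilon=\pm1$, and*

$$V_e=\bigoplus_{k\in G}J^k$$

*is a strongly $G$-graded vertex operator superalgebra with weights in $\frac12\mathbb Z$, extending $V$ and its action on each $J^k$. If $\varepsilon=1$, it is purely even. If $\varepsilon=-1$, its odd part is the sum of the $J^k$ with $k$ odd.*

"Strongly graded" means that $Y(J^i,x)J^j\subset J^{i+j}((x))$, and that in each $J^k$ the weights are bounded below and the weight spaces are finite-dimensional. For finite $G$ this gives a vertex operator superalgebra in the usual sense. For $N=2$ the hypothesis is just $\theta_J=\pm1$, and the statement is [CKL, Theorem 3.9]. In our construction all the products $J^i\times J^j\to J^{i+j}((x))$ are nonzero.

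### Previous proofs

Earlier special cases are due to Dong, Li and Mason [DLM], Lam and Yamauchi [LY], and Huang [H2]. We know of three approaches to the theorem.

1. **Obstruction theory.** In [CKL], the failure of associativity and skew-symmetry is recorded as an abelian 3-cocycle, and the cocycle equations settle order two. The general case is reduced to order two using Carnahan's theory [C] and the Eilenberg–Mac Lane classification of such cocycles [EM].

2. **Algebra objects.** The same classification [EM, JS] gives a commutative algebra object; see Shimizu and Yadav [SY, §2] for a recent account. The Huang–Kirillov–Lepowsky theorem [HKL], or its super version in [CKL], turns this object into a vertex algebra. Infinite sums require a completion of $\mathcal C$ [AR, CMY, MN].

3. **Generating fields.** Lin [L, §3.2] treats strongly regular $V$, finite $G$ and integer weights. He proves that the fields of $J$ are local, using Huang's associativity and commutativity theorems, a single-valuedness argument of Huang, and contour integrals. The existence theorem for vertex algebras [K] then supplies the other fields.

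### What is new

The contribution is the proof. We give an explicit formula, (8) below, for all the vertex operators of $V_e$, and verify the Jacobi identity directly. The proof uses no cocycles, no reduction to order two, no correspondence between algebra objects and extensions, no completion of $\mathcal C$ and no existence theorem. Beyond the hypothesis on $\mathcal C$, it needs only Mac Lane's coherence theorem and elementary complex analysis in one variable.

The proof rests on two lemmas, both proved in full. Their ideas have antecedents.

- Lemma 1 is a monodromy-free form of Huang's Jacobi identity for intertwining operators [H1]. It uses the classical contour argument of [FLM, Appendix], and the principle that associativity and skew-symmetry imply commutativity [H1, H2].
- Lemma 2 imitates the construction of a cyclic cover from a torsion line bundle. That trivial self-symmetries make reordering canonical is the idea behind Deligne's strictly commutative Picard categories [D].

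## 2. The hypothesis on $\mathcal C$

Mac Lane's coherence theorem [M, VII.2 and XI.1] lets us suppress associativity and unit isomorphisms. It also says that, in a symmetric monoidal category, an isomorphism built from these and the symmetry depends only on the underlying permutation of the factors.

Properties (H1)–(H3) describe the tensor structure of [HLZ]; see the summary in [CMY, §2]. Property (H4) is one of the standing assumptions of that theory [HLZ, Assumption 12.2 and §12.1].

**(H1)** For $A,B\in\mathcal C$ there is a universal intertwining operator of type $\binom{A\boxtimes B}{A\ \ B}$, always written $\mathcal Y$. Its coefficients span $A\boxtimes B$, and $(f\boxtimes g)\mathcal Y(a,x)b=\mathcal Y(fa,x)gb$ for morphisms $f,g$. For $v\in V$, the unit isomorphisms identify $\mathcal Y(v,x)a$ with $Y_A(v,x)a$, and $\mathcal Y(a,x)v$ with $e^{xL(-1)}Y_A(v,-x)a$.

**(H2)** The braiding is given by
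$$c_{A,B}\,\mathcal Y(a,x)b=e^{xL(-1)}\mathcal Y(b,e^{\pi i}x)a .$$
The monodromy $M_{A,B}=c_{B,A}c_{A,B}$ satisfies $\theta_{A\boxtimes B}=M_{A,B}(\theta_A\boxtimes\theta_B)$.

**(H3)** Let $a\in A$, $b\in B$, $w\in C$, and let $\varphi$ lie in the graded dual of $A\boxtimes B\boxtimes C$. The series
$$\varphi\big(\mathcal Y(a,z_1)\mathcal Y(b,z_2)w\big)\qquad\text{and}\qquad\varphi\big(\mathcal Y(\mathcal Y(a,z_1-z_2)b,z_2)w\big)$$
converge absolutely for $|z_1|>|z_2|>0$ and $|z_2|>|z_1-z_2|>0$ respectively. They are equal for real $z_1>z_2>z_1-z_2>0$, with real logarithms. This equality defines the associativity isomorphism.

**(H4)** The first series in (H3) extends to a multivalued analytic function on $\{z_1,z_2\ne0,\ z_1\ne z_2\}$.

Say that $A$ and $B$ *centralize* each other if $M_{A,B}=\mathrm{id}$. The hexagon axioms give

$$
\begin{aligned}
M_{A\boxtimes B,C}&=(1\boxtimes c_{C,B})(M_{A,C}\boxtimes1)(1\boxtimes c_{B,C}),\\
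M_{A,B\boxtimes C}&=(c_{B,A}\boxtimes1)(1\boxtimes M_{A,C})(c_{A,B}\boxtimes1).
\end{aligned}\tag{1}
$$

So an object that centralizes two objects also centralizes their product.

Applying (H2) twice gives

$$M_{A,B}\,\mathcal Y(a,x)b=\mathcal Y(a,e^{2\pi i}x)b.\tag{2}$$

Hence $A$ and $B$ centralize each other exactly when $\mathcal Y$ has only integer powers of $x$ and no logarithms. In that case we write $\mathcal Y(a,x)b=\sum_{n\in\mathbb Z}(a_nb)\,x^{-n-1}$. As usual, $a_nb=0$ for large $n$, and for homogeneous $a,b$ the generalized weight of $a_nb$ is $\operatorname{wt}a+\operatorname{wt}b-n-1$.

## 3. The Jacobi identity in a triple tensor product

**Lemma 1.** *Suppose that $A,B,C\in\mathcal C$ centralize each other pairwise. For $a\in A$, $b\in B$, $w\in C$ and $l,m,n\in\mathbb Z$, the following holds in $A\boxtimes B\boxtimes C$:*

$$
\begin{aligned}
\sum_{p\ge0}(-1)^p\binom lp\Big[a_{l+m-p}(b_{n+p}w)-(-1)^l(c_{B,A}\boxtimes1)\,b_{l+n-p}(a_{m+p}w)\Big]&\\
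=\sum_{p\ge0}\binom mp(a_{l+p}b)_{m+n-p}\,w.&
\end{aligned}\tag{3}
$$

This is the Jacobi identity written coefficient by coefficient, with the braiding in place of the usual sign.

*Proof.* By (1) and (2), all the intertwining operators involved have integer powers and no logarithms. We may take $a,b,w$ homogeneous. Put $d=l+m+n$. All terms of (3) lie in one generalized weight space. Let $\varphi$ be a linear functional on that space, extended by zero to the others. By (H3), the following Laurent series converge in the regions shown:

$$
\begin{aligned}
f(t)&=\varphi\big(\mathcal Y(a,t)\mathcal Y(b,1)w\big),&&|t|>1,\\
g(t)&=\varphi\big((c_{B,A}\boxtimes1)\,\mathcal Y(b,1)\mathcal Y(a,t)w\big),&&0<|t|<1,\\
h(t)&=\varphi\big(\mathcal Y(\mathcal Y(a,t-1)b,1)w\big),&&0<|t-1|<1.
\end{aligned}
$$

*Both $f$ and $g$ match $h$.* By (H3), $f=h$ on the interval $(1,2)$. For $\frac12<t<1$, (H3) and (H1) give

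$$g(t)=\varphi\big(\mathcal Y(c_{B,A}\mathcal Y(b,1-t)a,\,t)w\big).$$

The right side is $t^{-d-2}$ times a convergent Laurent series in $(1-t)/t$ with finite principal part. Near $t=1$ we may therefore re-expand it term by term in $s=t-1$. The $L(-1)$-derivative property gives Taylor's formula $\mathcal Y(y,1+s)=\mathcal Y(e^{sL(-1)}y,1)$, and (H2) gives

$$e^{sL(-1)}c_{B,A}\,\mathcal Y(b,-s)a=\mathcal Y(a,s)b.$$

So the re-expanded series is $h$. Thus $g=h$ on some interval $(1-\delta,1)$.

*The three series are expansions of one function.* By (H4), the common germ of $f$ and $h$ at $t=\frac32$ continues along every path in $\mathbb C\setminus\{0,1\}$. The fundamental group based at $\frac32$ is generated by the circles $|t|=\frac32$ and $|t-1|=\frac12$. The first lies in the domain of $f$ and the second in the domain of $h$, so both loops fix the germ. The germ therefore extends to a single-valued holomorphic function $F$ on $\mathbb C\setminus\{0,1\}$. By the identity theorem, $F$ equals $f$, $g$ and $h$ on their respective domains.

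*Integrate.* Cauchy's theorem gives

$$\Big(\oint_{|t|=2}-\oint_{|t|=1/4}\Big)\,t^m(t-1)^lF(t)\,dt=\oint_{|t-1|=1/4}t^m(t-1)^lF(t)\,dt.$$

Substitute $f$, $g$ and $h$ for $F$ in these three integrals, and expand $t^m(t-1)^l$ binomially on each circle. The result is $2\pi i$ times (3) with $\varphi$ applied to both sides. Since $\varphi$ was arbitrary, (3) follows. ∎

## 4. Canonical isomorphisms between products of currents

From now on $J$ and $G$ are as in the Theorem.

### Parity

Let $\mathcal D$ be the monoidal category whose objects are the modules isomorphic to powers of $J$, and whose morphisms are the isomorphisms between them. Since $\theta_V=1$, the hypothesis says that $\theta_{J^k}=(\theta_J)^k$ as scalars. By (H2), any two objects of $\mathcal D$ centralize each other.

Tensoring with $J$ is an equivalence of $\mathcal C$, so every object of $\mathcal D$ has endomorphism ring $\operatorname{End}_V(J)=\mathbb C$. For $X\in\mathcal D$, the braiding $c_{X,X}$ is thus a scalar of square one. Write it as $(-1)^{|X|}$, with $|X|\in\mathbb Z/2$. The hexagon axioms give

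$$c_{X\boxtimes X',\,X\boxtimes X'}=(1\boxtimes c_{X,X'}\boxtimes1)(c_{X,X}\boxtimes c_{X',X'})(1\boxtimes c_{X',X}\boxtimes1).$$

The middle factor is a scalar and the outer factors are mutually inverse. Hence $|X\boxtimes X'|=|X|+|X'|$. In particular $(-1)^{|J^k|}=\varepsilon^k$, so $\varepsilon=-1$ forces $N$ to be even when $G=\mathbb Z/N$.

Because parity is additive,

$$\sigma_{X,X'}=(-1)^{|X||X'|}\,c_{X,X'}$$

is again a symmetry on $\mathcal D$. By construction,

$$\sigma_{X,X}=\mathrm{id}\qquad\text{for every }X\in\mathcal D.\tag{4}$$

### Words

We use the following letters and one distinguished word $R$.

- If $G=\mathbb Z/N$, the only letter is $J$, and $R=J\cdots J$ has $N$ letters.
- If $G=\mathbb Z$, the letters are $J$ and an inverse $K$ of $J$, and $R=JK$.

A word stands for the tensor product of its letters, and the empty word stands for $V$. Fix an isomorphism $u\colon R\to V$.

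For $k\in G$, we take $J^k$ to be the following *reduced word*. If $G=\mathbb Z/N$, it consists of $k$ copies of $J$, where $0\le k<N$. If $G=\mathbb Z$, it consists of $k$ copies of $J$ for $k\ge0$, and $-k$ copies of $K$ for $k<0$.

*If two words are rearrangements of each other, there is exactly one isomorphism between them built from $\sigma$.* Indeed, by coherence such an isomorphism depends only on the permutation used. Two possible permutations differ by a product of transpositions of equal letters. Each such transposition acts by a conjugate of $1\boxtimes\sigma_{X,X}\boxtimes1$, which is the identity by (4).

Every word $W$ is a rearrangement of exactly one word $R^nJ^k$ with $n\ge0$ and $k\in G$. Call $k$ the *degree* of $W$, and define the isomorphism

$$\rho_W\colon\ W\xrightarrow{\ \text{rearrange}\ }R^nJ^k\xrightarrow{\ u^{\boxtimes n}\boxtimes1\ }J^k .$$

If $W$ is reduced, then $\rho_W=\mathrm{id}$.

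**Lemma 2.** *If $\pi\colon W\to W'$ is a rearrangement, then*

$$\rho_{W'}\circ\pi=\rho_W.\tag{5}$$

*If $W$ and $W'$ are any words, of degrees $i$ and $j$, then*

$$\rho_{WW'}=\rho_{J^iJ^j}\circ(\rho_W\boxtimes\rho_{W'}).\tag{6}$$

*Proof.* Equation (5) follows from the uniqueness of rearrangements.

For (6), we may assume by (5) that $W=R^mJ^i$ and $W'=R^nJ^j$. To compute $\rho_{WW'}$, first move $R^n$ past $J^i$ and then rearrange $J^iJ^j$. This gives

$$\rho_{WW'}=\big(u^{\boxtimes m}\boxtimes u^{\boxtimes n}\boxtimes\rho_{J^iJ^j}\big)\circ\big(1\boxtimes\sigma_{J^i,R^n}\boxtimes1\big).$$

Since $\sigma$ is natural and $\sigma_{J^i,V}=\mathrm{id}$, we have $(u^{\boxtimes n}\boxtimes1)\,\sigma_{J^i,R^n}=1\boxtimes u^{\boxtimes n}$. Substituting this gives (6). ∎

## 5. Proof of the Theorem

Put $\mu_{i,j}=\rho_{J^iJ^j}\colon J^i\boxtimes J^j\to J^{i+j}$. For $i,j,k\in G$, write $\rho=\rho_{J^iJ^jJ^k}$. Lemma 2 gives

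$$
\begin{aligned}
\rho&=\mu_{i,j+k}\,(1\boxtimes\mu_{j,k}),\\
\rho\,(c_{J^j,J^i}\boxtimes1)&=(-1)^{|J^i||J^j|}\,\mu_{j,i+k}\,(1\boxtimes\mu_{i,k}),\\
\rho&=\mu_{i+j,k}\,(\mu_{i,j}\boxtimes1).
\end{aligned}\tag{7}
$$

Give $J^k$ the parity $|J^k|$, take the vacuum and conformal vector from $V$, and define

$$\boxed{\,Y(a,x)b=\mu_{i,j}\,\mathcal Y(a,x)b\qquad(a\in J^i,\ b\in J^j).\,}\tag{8}$$

Since $J^i$ and $J^j$ centralize each other, this series lies in $J^{i+j}((x))$.

**Jacobi identity.** Take $(A,B,C)=(J^i,J^j,J^k)$ in Lemma 1 and apply $\rho$. By (H1), the three lines of (7) turn the three terms of (3) into the three terms of the super Jacobi identity for $Y$.

**Vacuum and Virasoro axioms.** The maps $\mu_{0,j}$ and $\mu_{i,0}$ are the unit isomorphisms. By (H1), $Y(v,x)$ is the given module action for $v\in V$, and $Y(a,x)\mathbf 1=e^{xL(-1)}a$. This gives the identity, creation and Virasoro axioms. The $L(-1)$-derivative property holds because (8) is an intertwining operator.

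**Grading.** On $J^k$ we have $e^{2\pi iL(0)}=\pm1$, so $L(0)$ is diagonalizable with eigenvalues in $\frac12\mathbb Z$. The grading restrictions hold in $J^k$ because $J^k\in\mathcal C$. The parity is as stated because $(-1)^{|J^k|}=\varepsilon^k$. ∎

**Remark 1 (the choice of $u$).** Let $\ell$ denote word length. Replacing $u$ by $\zeta^{\ell(R)}u$, with $\zeta\in\mathbb C^\times$, multiplies $\mu_{i,j}$ by $\zeta^{\ell(J^i)+\ell(J^j)-\ell(J^{i+j})}$. Rescaling each $J^k$ by $\zeta^{\ell(J^k)}$ identifies the two structures. So the isomorphism class of $V_e$ does not depend on $u$.

**Remark 2 (order two needs only Lemma 1).** Choose any morphisms $f_k\colon J\boxtimes J^k\to J^{k+1}$, and let $a\in J$ act on $J^k$ by $a(x)=f_k\,\mathcal Y(a,x)$. In Lemma 1 take $A=B=J$ and $C=J^k$, so that $c_{B,A}\boxtimes1=\varepsilon$. For $l$ large, depending only on $a$ and $b$, the right side of (3) vanishes. Applying $f_{k+1}(1\boxtimes f_k)$ gives

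$$(x_1-x_2)^l\big(a(x_1)b(x_2)-\varepsilon\,b(x_2)a(x_1)\big)=0.$$

This is Lin's locality lemma [L, Lemma 3.4], without regularity. For $N=2$, take $f_0$ to be the unit isomorphism and $f_1=u$. The displayed identity is then the only part of Kac's axioms [K] for $V\oplus J$ that is not immediate from the definitions of module and intertwining operator.

## 6. The companion results of [CKL]

The proof of the Theorem is complete. We now recover the other two results stated in the introduction of [CKL].

**Spin and statistics.** In a ribbon category, $\theta_J$ is the partial trace of $c_{J,J}$. So if $\mathcal C$ is ribbon, then $\theta_J=\varepsilon\,\operatorname{qdim}J$. This is the standard argument.

**Lifting modules.** For $P\in\mathcal C$, let $\mathcal F(P)=\bigoplus_{k\in G}J^k\boxtimes P$. Give the $k$-th summand the parity $|J^k|$, and let $a\in J^i$ act on it by the induced action $(\mu_{i,k}\boxtimes1_P)\,\mathcal Y(a,x)$. For an indecomposable module $X$, let $h_X$ be any of its weights; they are all congruent modulo $\mathbb Z$.

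**Corollary.**

(a) *$\mathcal F(P)$ is a generalized $V_e$-module, grading-restricted in each summand, if and only if $M_{J,P}=\mathrm{id}$.*

(b) *Let $P$ be indecomposable. Suppose that $J$ has finite order, or that $P$ is a subquotient in $\mathcal C$ of a finite direct sum of tensor products of simple modules. Then the condition in (a) is equivalent to $h_{J\boxtimes P}-h_J-h_P\in\mathbb Z$.*

*Proof.* The functor $J\boxtimes-$ is fully faithful. Hence $M_{J,P}=1\boxtimes\chi_P$ for a unique automorphism $\chi_P$ of $P$, natural in $P$. (This is the monodromy charge familiar from the work of Schellekens and Yankielowicz.) Equations (1) give

$$M_{J^k,P}=1\boxtimes\chi_P^{\,k}\quad(k\in\mathbb Z),\qquad\chi_{P\boxtimes Q}=\chi_P\boxtimes\chi_Q.\tag{9}$$

(a) Suppose that $\chi_P=\mathrm{id}$. By (9) and (1), the modules $J^i$, $J^j$ and $J^k\boxtimes P$ centralize each other pairwise. Apply $\rho\boxtimes1_P$ to (3) for this triple. By (7), the result is the Jacobi identity for $\mathcal F(P)$. The other module axioms are immediate.

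Conversely, $J$ acts on $J^0\boxtimes P=P$ by $\mathcal Y$ itself. A module action has integer powers and no logarithms, so (2) gives $M_{J,P}=\mathrm{id}$.

(b) We first show that $\chi_P$ is diagonalizable. If $J$ has finite order $r$, then $\chi_P^{\,r}=\mathrm{id}$ by (9). In the other case, $\chi$ is a scalar on each simple module, and hence on each tensor product of simple modules. By naturality it is diagonalizable on subquotients of direct sums of these.

The eigenspaces of $\chi_P$ are submodules and $P$ is indecomposable, so $\chi_P$ is a scalar $\lambda$. By (H2), $\theta_{J\boxtimes P}=\lambda\,(\theta_J\boxtimes\theta_P)$. Comparing generalized eigenvalues gives $\lambda=e^{2\pi i(h_{J\boxtimes P}-h_J-h_P)}$. ∎

## References

[AR] J. Auger, M. Rupert, *On infinite order simple current extensions of vertex operator algebras*, arXiv:1711.05343.

[C] S. Carnahan, *Building vertex algebras from parts*, arXiv:1408.5215.

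[CKL] T. Creutzig, S. Kanade, A. R. Linshaw, *Simple current extensions beyond semi-simplicity*, arXiv:1511.08754.

[CMY] T. Creutzig, R. McRae, J. Yang, *Direct limit completions of vertex tensor categories*, arXiv:2006.09711.

[D] P. Deligne, *La formule de dualité globale*, SGA 4, Exposé XVIII, §1.4.

[DLM] C. Dong, H. Li, G. Mason, *Simple currents and extensions of vertex operator algebras*, Comm. Math. Phys. 180 (1996), 671–707.

[EM] S. Eilenberg, S. Mac Lane, *On the groups $H(\Pi,n)$, II*, Ann. of Math. 60 (1954).

[FLM] I. Frenkel, J. Lepowsky, A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.

[H1] Y.-Z. Huang, *Generalized rationality and a "Jacobi identity" for intertwining operator algebras*, Selecta Math. 6 (2000).

[H2] Y.-Z. Huang, *Two constructions of grading-restricted vertex (super)algebras*, arXiv:1507.06098.

[HKL] Y.-Z. Huang, A. Kirillov Jr., J. Lepowsky, *Braided tensor categories and extensions of vertex operator algebras*, arXiv:1406.3420.

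[HLZ] Y.-Z. Huang, J. Lepowsky, L. Zhang, *Logarithmic tensor category theory*, Parts I–VIII; Part VIII is arXiv:1110.1931.

[JS] A. Joyal, R. Street, *Braided tensor categories*, Adv. Math. 102 (1993).

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., American Mathematical Society, 1998.

[L] X. Lin, *Simple current extensions of vertex operator algebras by unitary modules*, arXiv:1709.03710.

[LY] C. H. Lam, H. Yamauchi, *On the structure of framed vertex operator algebras and their pointwise frame stabilizers*, arXiv:math/0605176.

[M] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.

[MN] R. McRae, C. Negron, *Cocompletions for non-abelian vertex tensor categories*, arXiv:2606.07987.

[SY] K. Shimizu, H. Yadav, *Ribbon categories from ind-exact algebras: simple current case*, arXiv:2603.28215.
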